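\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}

\title{The range of certified extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma_1}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\RP}{\RR_{0\mathsf{p}}}
\newcommand{\RO}{\RR_{0\omega}}
\newcommand{\LA}{\mathbb{L}_{\mathsf{a}}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\W}[1]{\mathsf{W}_{#1}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\coTh}{\mathsf{coTh}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Ax}{\mathsf{A}}
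\newcommand{\CC}{\mathsf{C}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\co}[1]{\llbracket #1\rrbracket_\omega}
\renewcommand{\phi}{\varphi}

\begin{document}
\maketitle

\begin{abstract}
Kurahashi and Visser proved that every $\RP$-sourced theory $T$ has certified $\Sigma_1$-sentences. That is, from a $\Sigma_1$-sentence $\sigma$ one can compute a sentence that implies $\sigma$, is provable in $T$ if $\sigma$ is true, and implies $T$ if $\sigma$ is false. In this paper, we determine all theories with this property. They are exactly the computable translations of one explicit theory $\RO$.

The new class is much larger than the old one. Every c.e.~theory that interprets $\RR_0$ has a subtheory in it with the same $\Sigma_1$-sound models, and no source of finite signature generates it. The $\RP$-sourced theories turn out to be exactly those for which the theorem survives relativization to the halting problem.
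\end{abstract}

\section{Introduction}

A certified $\Sigma_1$-sentence for a theory $T$ lies below $T$ or above $T$, according to whether a given computation halts. Kurahashi and Visser \cite{KV} construct such sentences for the weak arithmetic $\RR_0$. They then extend the construction to the \emph{$\RP$-sourced} theories, which arise from an interpreted copy of $\RR_0$ by adding the numeral instances of one formula.

We ask how far their theorem reaches. One might expect its hypothesis to be necessary, since a single sentence has to imply all of $T$. We show that it is not, and we find the hypothesis that is both necessary and sufficient. The single formula is replaced by an arbitrary computable sequence of formulas. The $k$-th formula is required to hold only as long as none of the first $k$ $\Sigma_1$-sentences has a spurious witness. Our results are as follows.

\begin{itemize}
\item A theory has certified $\Sigma_1$-sentences iff it is $\RO$-sourced, where $\RO$ is the theory expressing the requirement just described (Theorem~\ref{main}).
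\item Some subtheories of $\PA$ of unbounded quantifier complexity are $\RO$-sourced. The infinite signature of $\RO$ cannot be avoided (Theorems~\ref{kernel} and~\ref{nofinite}).
\item Being $\RP$-sourced is necessary and sufficient for the relativized theorem (Theorem~\ref{oracle}).
\item The effective forms of Vaught's theorems obtained in \cite{KV} hold for exactly the $\RO$-sourced theories, among the consistent c.e.~theories that interpret $\RR_0$ (Theorem~\ref{vaught}).
\item For both classes, we find the optimal lower bound on the Turing degree of a completion that contains no sentence implying the theory (Theorem~\ref{degrees}). It follows that the new class is not the old one up to a computable change of sentences (Corollary~\ref{boolean}).
\end{itemize}

\subsection{Plan of the Paper}
Section~\ref{earlier} recalls the earlier results and states the main theorem. Section~\ref{basic} fixes conventions and collects what we need from \cite{KV}. The main theorem is proved in Section~\ref{char}. Section~\ref{compare} compares the two sources, and Section~\ref{again} returns to Vaught's theorems. These last two sections do not depend on each other.

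\section{Theorems of Vaught, Kurahashi and Visser}\label{earlier}

Let $\LA=\{0,\mathsf{s},+,\times,\leq\}$, and let $\num n$ be the numeral of $n$. The theory $\RR_0$ has the following axioms, for all $m,n\in\omega$:
\begin{gather*}
\num m+\num n=\num{m+n},\qquad \num m\times\num n=\num{m\times n},\qquad \num m\neq\num n\ \ (m\neq n),\\
\forall x\,\bigl(x\leq\num n\to\textstyle\bigvee_{i\leq n}x=\num i\bigr),\qquad \num m\leq\num n\ \ (m\leq n).
\end{gather*}
It proves every true $\Sigma_1$-sentence, and so it decides every $\Delta_0$-sentence correctly. The theory $\RP$ adds a unary predicate $\PP$ and the axioms $\PP(\num n)$, for $n\in\omega$.

Vaught \cite[7.1]{Vau} stated that every c.e.~theory consistent with $\RR_0$ is consistent with a single sentence that implies $\RR_0$. We call this his \emph{finite extension theorem}. Kurahashi and Visser derive it from the following property. Our conventions on translations are in Section~\ref{basic}.

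\begin{defn}
Let $T$ be a theory in a finite signature $\mc L$, and let $\tau$ be a translation of $\LA$ into $\mc L$. We call $T$ \emph{certifiable over $\tau$} if there is a computable map $c$ from $\Sigma_1$-sentences to $\mc L$-sentences such that:
\begin{enumerate}[(C1)]
\item $c(\sigma)\vdash\sigma^\tau$.
\item If $\N\models\sigma$, then $T\vdash c(\sigma)$.
\item If $\N\models\neg\,\sigma$, then $c(\sigma)\vdash T$.
\end{enumerate}
\end{defn}

A theory is \emph{$S$-sourced} if it is deductively equivalent to a translation of the theory $S$. It is \emph{$S$-sourced over $\tau$} if that translation extends $\tau$. When we omit ``over $\tau$'' from ``certifiable'', we mean ``over some $\tau$''.

\begin{thm}[Kurahashi and Visser {\cite[Theorem 5.3]{KV}}]\label{old}
If $T$ is $\RP$-sourced over $\tau$, then $T$ is certifiable over $\tau$.
\end{thm}

A theory is \emph{restricted} if it has axioms of bounded depth of quantifier alternations. Every $\RP$-sourced theory is restricted. Conversely, restricted sequential c.e.~theories are $\RP$-sourced \cite[Corollary 5.11]{KV}.

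There are several related constructions. Versions of Theorem~\ref{old} for the theory $\RR$ occur in \cite{OnQ} and \cite{EHU}. Pakhomov and Visser \cite{PV} use sentences saying that all axioms below a witness are true, in an expanded signature. Recently, Visser \cite[Section 4]{Self} proved a finite extension theorem for the numeral instances of one formula over a c.e.~theory that interprets $\RR$. We know of no earlier converse, and of no earlier example of an unrestricted certifiable theory.

In Section~\ref{char}, we define a c.e.~theory $\RO$ in the signature $\LA$ extended with unary predicates $\PP_0,\PP_1,\dots$, and we prove the following.

\begin{thm}[Characterization of Certified Extension]\label{main}
Let $T$ be any theory in a finite signature $\mc L$, and let $\tau$ be a translation of $\LA$ into $\mc L$. Then $T$ is certifiable over $\tau$ if and only if $T$ is $\RO$-sourced over $\tau$.
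\end{thm}

\section{Basic Definitions}\label{basic}

Translations may be many-dimensional, may relativize the domain, and may translate identity to a congruence. They are parameter-free (but see Remark~\ref{param}). For a translation $\tau$ of a finite signature, one sentence says that $\tau$ defines a structure $\mc M^\tau$ inside the given structure $\mc M$. We include that sentence in every translated sentence $\phi^\tau$ and every translated theory $S^\tau$. Thus $\mc M\models\phi^\tau$ iff $\mc M^\tau$ exists and satisfies $\phi$.

To extend $\tau$ to a unary predicate $\PP$, we give an $\mc L$-formula $\pi(x)$. Then $\PP$ denotes the set of elements of $\mc M^\tau$ all of whose representatives satisfy $\pi$. In \cite{KV} the invariance of $\pi$ is a separate axiom instead. This gives the same $\RP$-sourced theories, because that axiom can be conjoined to $\pi$.

To extend $\tau$ to $\PP_0,\PP_1,\dots$, we give a \emph{computable} sequence $\vec\pi=(\pi_k)_{k\in\omega}$ of $\mc L$-formulas. So the $\RO$-sourced theories over $\tau$ are, up to deductive equivalence, the theories $\RO^{\tau,\vec\pi}$. No condition other than computability is placed on $\vec\pi$.

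An element of an $\LA$-structure is \emph{standard} if it is the value of a numeral. A $\Delta_0$-formula is \emph{pure} if its bounds are variables and its atoms have the forms $x\leq y$, $x=y$, $0=x$, $\mathsf{s}x=y$, $x+y=z$ and $x\times y=z$.

\begin{lem}[{\cite[Definition 4.1, Lemmas 4.6--4.11]{KV}}]\label{cert}
There is an $\LA$-formula $\cert(v)$ such that $\RR_0\vdash\cert(\num n)$ for all $n$, and such that the following hold whenever $\mc N$ is an $\LA$-structure and $\mc N\models\cert(v)$.
\begin{enumerate}[a.]
\item $\mc N\models v\leq v$.
\item If $v$ is non-standard, then $\mc N\models\RR_0$, and $\mc N\models\num n\leq v$ for all $n$.
\item If $k$ is least with $\mc N\models v=\num k$, then $\mc N$ and $\N$ agree on $\delta(\num{n_0},\dots,\num{n_i})$, for every pure $\Delta_0$-formula $\delta$ and all $n_0,\dots,n_i\leq k$.
\end{enumerate}
\end{lem}

To get (a), we have added the conjunct $v\leq v$ to the formula of \cite{KV}.

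From a $\Sigma_1$-formula $\sigma(\vec z)$ one can compute a pure $\Delta_0$-formula $\delta(\vec z,x)$ such that $\exists x\,\delta$ is equivalent to $\sigma$ in $\N$ and logically implies $\sigma$ \cite[Propositions 2.8 and 4.3]{KV}. Let $\sigma_0,\sigma_1,\dots$ be an effective enumeration of the $\Sigma_1$-sentences without repetitions. With $\delta(x)$ obtained in this way from $\sigma_k$, we put
\[
\delta_k(x):=\delta(x)\wedge\forall y\leq x\,(\delta(y)\to y=x).
\]
Then $\delta_k$ is pure, and $\exists x\,\delta_k(x)$ logically implies $\sigma_k$. If $\sigma_k$ is true, then $\delta_k$ has exactly one solution in $\N$, which we call $w_k$.

\begin{lem}\label{witness}
Suppose $\mc N\models\cert(v)\wedge\delta_k(v)$.
\begin{enumerate}[a.]
\item If $\sigma_k$ is false, then $v$ is non-standard.
\item If $\sigma_k$ is true and $\mc N\models\RR_0$, then $\mc N\models v=\num{w_k}$.
\end{enumerate}
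\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{cert}(c). For (b), suppose first that $v$ is non-standard. Then $\num{w_k}\leq v$ and $\delta(\num{w_k})$ hold in $\mc N$. So $\delta_k(v)$ gives $v=\num{w_k}$, which is absurd. Hence $v=\num n$ for some $n$. Since $\RR_0$ decides $\delta_k(\num n)$ correctly, $n=w_k$.
\end{proof}

We use the Fixed Point Lemma in this form: from an index of a c.e.~set $E$, one can compute a $\Sigma_1$-sentence $\sigma$ that is true iff $\sigma\in E$. We also use its version for two sentences.

We write $\BB$ for a single sentence axiomatizing $\IS$, and $\Con(\zeta)$ for the usual consistency statement of the theory whose only axiom is $\zeta$. We recall that $\PA\vdash\zeta\to\Con(\zeta)$ for every $\LA$-sentence $\zeta$. By the Second Incompleteness Theorem, no consistent $\zeta$ that implies $\BB$ proves $\Con(\zeta)$. See \cite{HP}.

\section{Certified Extension Characterized}\label{char}

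\subsection{The Theory $\RO$}

\begin{defn}
For $k\in\omega$, we define:
\begin{itemize}
\item $\CC_k(v):=\cert(v)\wedge\delta_k(v)\wedge\PP_k(v)$,
\item $\Ax_k(x):=\PP_k(x)\vee\bigvee_{j<k}\exists v\,(x\leq v\wedge\CC_j(v))$.
\end{itemize}
The theory $\RO$ is $\RR_0+\{\Ax_k(\num n)\mid k,n\in\omega\}$.
\end{defn}

Note that $\Ax_0$ is $\PP_0$. If all $\PP_k$ are translated by the same formula, the axioms $\Ax_0(\num n)$ imply the other $\Ax_k(\num n)$. So the $\RP$-sourced theories are the $\RO$-sourced theories given by \emph{constant} sequences.

We call an index $j$ \emph{spurious} in a structure if some non-standard element satisfies $\CC_j$.

\begin{lem}\label{spur}
Let $\mc N$ be a model of $\RR_0$ in the signature of $\RO$.
\begin{enumerate}[a.]
\item If $j$ is spurious, then $\sigma_j$ is false in $\N$ and true in $\mc N$. Moreover, $\mc N\models\Ax_k(\num n)$ for all $k>j$ and all $n$.
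\item If no $j<k$ is spurious, then there is a $b\in\omega$ such that $\Ax_k(x)\leftrightarrow\PP_k(x)$ holds in $\mc N$ for every $x$ other than $\num 0,\dots,\num b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $v$ be non-standard with $\CC_j(v)$. Then $\sigma_j$ holds in $\mc N$, and it is false by Lemma~\ref{witness}(b). By Lemma~\ref{cert}(b), we have $\num n\leq v$ for all $n$. So the disjunct of $\Ax_k(\num n)$ with index $j$ holds.

(b) Let $b$ bound the $w_j$ for which $j<k$ and $\sigma_j$ is true. Suppose $j<k$ and $\CC_j(v)$. Then $v$ is standard, so by Lemma~\ref{witness} the sentence $\sigma_j$ is true and $v=\num{w_j}$. By $\RR_0$, every $x\leq v$ is among $\num 0,\dots,\num b$. For any other $x$, the only disjunct of $\Ax_k(x)$ that can hold is $\PP_k(x)$.
\end{proof}

The certified sentence for $\sigma_k$ mentions only $\PP_0,\dots,\PP_k$:
\[
\co{\sigma_k}:=\exists v\,\Bigl(\cert(v)\wedge\delta_k(v)\wedge\forall x\leq v\,\bigwedge_{j\leq k}\Ax_j(x)\Bigr).
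\]
When $\sigma_k$ is false, it still implies the axioms for all later predicates, because its own witness forces an index to be spurious.

\begin{thm}\label{source}
For every $k$:
\begin{enumerate}[1.]
\item $\co{\sigma_k}\vdash\sigma_k$.
\item If $\N\models\sigma_k$, then $\RO\vdash\co{\sigma_k}$.
\item If $\N\models\neg\,\sigma_k$, then $\co{\sigma_k}\vdash\RO$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Ad 1:} $\exists v\,\delta_k(v)$ implies $\sigma_k$.

\emph{Ad 2:} $\RR_0$ proves $\cert(\num{w_k})\wedge\delta_k(\num{w_k})$. It also reduces $\forall x\leq\num{w_k}\,\Ax_j(x)$ to the axioms $\Ax_j(\num n)$ with $n\leq w_k$.

\emph{Ad 3:} Let $v$ witness $\co{\sigma_k}$ in a structure $\mc N$. By Lemma~\ref{witness}(a), $v$ is non-standard. By Lemma~\ref{cert}(b), $\mc N\models\RR_0$ and all numerals are $\leq v$. Hence $\Ax_j(\num n)$ holds for all $j\leq k$ and all $n$.

We claim that some $j\leq k$ is spurious. Suppose that no $j<k$ is. Since $v\leq v$, we have $\Ax_k(v)$. As $v$ is non-standard, Lemma~\ref{spur}(b) gives $\PP_k(v)$. So $\CC_k(v)$ holds and $k$ is spurious. This proves the claim.

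By the claim and Lemma~\ref{spur}(a), $\Ax_l(\num n)$ also holds for all $l>k$ and all $n$. Thus $\mc N\models\RO$.
\end{proof}

\subsection{The Converse}

\begin{lem}\label{generate}
If a computable map $c$ satisfies \textup{(C2)} and \textup{(C3)} for $T$, then $T$ is axiomatized by $\{c(\sigma)\mid\N\models\sigma\}$.
\end{lem}

\begin{proof}
These sentences are theorems of $T$ by (C2). Let $\theta$ be an axiom of $T$, and take $\sigma$ that is true iff $c(\sigma)\vdash\theta$. If $\sigma$ were false, (C3) would give $c(\sigma)\vdash\theta$, and $\sigma$ would be true. So $\sigma$ is true and $c(\sigma)\vdash\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $T$ is equivalent to $\RO^{\tau,\vec\pi}$, then $c(\sigma):=\co{\sigma}^{\tau,\vec\pi}$ satisfies (C1)--(C3), by Theorem~\ref{source}.

Conversely, let $c$ satisfy (C1)--(C3) for $T$. The axioms of $\RR_0$ are true $\Delta_0$-sentences, so $T\vdash\RR_0^\tau$ by (C1) and (C2). We put
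\[
\pi_k(x):=\bigl(\exists y\leq x\;\delta_k(y)\bigr)^\tau\to c(\sigma_k),
\]
and we show that $T$ is equivalent to $V:=\RO^{\tau,\vec\pi}$.

We have $T\vdash\pi_k(\num n)$ for all $k$ and $n$. Indeed, if $\sigma_k$ is true, then $T$ proves the consequent, and if $\sigma_k$ is false, then $\RR_0^\tau$ refutes the antecedent. Hence $T\vdash V$.

Now let $\mc M\models V$, and let $\mc N:=\mc M^{\tau,\vec\pi}$. There are two cases.

\emph{Some $j$ is spurious in $\mc N$.} Take $v$ with $\CC_j(v)$. From $v\leq v$, $\delta_j(v)$ and $\PP_j(v)$, we get $\mc M\models c(\sigma_j)$. The sentence $\sigma_j$ is false by Lemma~\ref{spur}(a). So $\mc M\models T$ by (C3).

\emph{No index is spurious in $\mc N$.} Let $\sigma_k$ be true. By Lemma~\ref{spur}(b), $\PP_k(\num n)$ holds for some $n\geq w_k$. So $\mc M\models c(\sigma_k)$. As $\sigma_k$ was an arbitrary true $\Sigma_1$-sentence, $\mc M\models T$ by Lemma~\ref{generate}.
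\end{proof}

\begin{rem}\label{param}
Theorem~\ref{main} also holds for translations with parameters, where $\phi^\tau$ says that admissible parameters exist and that $\phi$ holds for each choice of them. For the first direction, apply Theorem~\ref{source} to each choice. For the proof that $\mc M\models T$, fix any one choice.
\end{rem}

\begin{rem}\label{free}
If $T\vdash\RR_0^\tau$, then (C1) costs nothing, since we may replace $c(\sigma)$ by $c(\sigma)\wedge\sigma^\tau$. So a theory that is $\RO$-sourced over one interpretation of $\RR_0$ is $\RO$-sourced over all of them.
\end{rem}

\section{The Two Sources Compared}\label{compare}

\subsection{New Certifiable Theories}

We call $\mc M$ \emph{$\Sigma_1$-sound} if every $\Sigma_1$-sentence that holds in $\mc M^\tau$ is true.

\begin{thm}\label{kernel}
Every c.e.~theory $U$ with $U\vdash\RR_0^\tau$ has a subtheory $T$ that is certifiable over $\tau$ and has the same $\Sigma_1$-sound models as $U$.
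\end{thm}

\begin{proof}
Let $\psi_0,\psi_1,\dots$ enumerate the axioms of $U$. Put $\pi_k(x):=\psi_k$ and $T:=\RO^{\tau,\vec\pi}$. Then $U\vdash T$, and $T$ is certifiable by Theorem~\ref{main}. In a $\Sigma_1$-sound model of $T$, no index is spurious, by Lemma~\ref{spur}(a). So every $\psi_k$ holds there, by Lemma~\ref{spur}(b).
\end{proof}

\begin{cor}\label{unrestricted}
There is a certifiable theory between $\IS$ and $\PA$ that is not restricted, and hence not $\RP$-sourced.
\end{cor}

\begin{proof}
Apply the construction to $\PA$, with $\tau$ the identity and $\psi_0:=\BB$. Together with the true $\Pi_1$-sentences, $T$ implies $\PA$. By Rabin's theorem \cite{Rab}, no consistent set of sentences of bounded complexity implies $\PA$. So $T$ is not restricted.
\end{proof}

Could some other source, of finite signature, do the work of $\RO$? Such a source would be sourced by itself, and so certifiable. The next theorem therefore rules this out. Its use of consistency statements goes back to the unboundedness arguments of Kreisel and L\'evy \cite{KL}.

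\begin{thm}\label{nofinite}
For every certifiable theory $S$ of finite signature, there is a certifiable theory $T$ between $\IS$ and $\PA$ that is not $S$-sourced.
\end{thm}

\begin{proof}
Let $c$ satisfy (C2) and (C3) for $S$. Effectively enumerate the translations of the signature of $S$ into $\LA$ as $\nu_0,\nu_1,\dots$. For $k\in\omega$ and $s\subseteq\{0,\dots,k-1\}$, the Fixed Point Lemma effectively yields a $\Sigma_1$-sentence $\lambda_{k,s}$ that is true iff the sentence
\[
\zeta_{k,s}:=\BB\wedge\bigwedge_{j\in s}\neg\,\sigma_j\wedge c(\lambda_{k,s})^{\nu_k}
\]
is inconsistent. Put
\[
\psi_k:=\BB\wedge\bigwedge_{s}\bigl(\zeta_{k,s}\to\Con(\zeta_{k,s})\bigr).
\]
Let $T$ be the result of substituting $\psi_k$ for $\PP_k(x)$ in $\RO$, for every $k$. Then $T$ is certifiable and $\PA\vdash T\vdash\BB$.

Suppose that $T$ is equivalent to $S^{\nu_k}$. Then $\sigma\mapsto c(\sigma)^{\nu_k}$ satisfies (C2) and (C3) for $T$. Let $s$ be the set of $j<k$ with $\sigma_j$ false, and write $\lambda,\zeta$ for $\lambda_{k,s},\zeta_{k,s}$.

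If $\lambda$ were true, then $T\vdash c(\lambda)^{\nu_k}$. So $\zeta$ would be true in $\N$, hence consistent, and $\lambda$ would be false. Therefore $\lambda$ is false, $\zeta$ is consistent, and $\zeta\vdash T$.

By Lemma~\ref{spur}(a) and the choice of $s$, no $j<k$ is spurious in a model of $\zeta$. By Lemma~\ref{spur}(b), it follows that $\zeta\vdash\psi_k$. Hence $\zeta\vdash\Con(\zeta)$, contradicting the Second Incompleteness Theorem.
\end{proof}

\subsection{Oracles}

The hypothesis of Theorem~\ref{old} becomes necessary once oracles are allowed. Add to $\mc L$ a fresh predicate $\XX$ for a set of $\tau$-numbers. For $Z\subseteq\omega$, let $D_Z$ consist of the translations of $\XX(\num n)$, for $n\in Z$, and of $\neg\,\XX(\num n)$, for $n\notin Z$. For a finite binary string $u$, we define $D_u$ in the same way, using only the $n$ below the length of $u$. As usual, $Z'$ is the set of $e$ with $e\in\W e^Z$.

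\begin{defn}
The theory $T$ is \emph{$Z$-certifiable over $\tau$} if there is a $Z$-computable sequence of $\mc L(\XX)$-sentences $c_e$ such that:
\begin{itemize}
\item If $e\in Z'$, then $T+D_Z\vdash c_e$.
\item If $e\notin Z'$, then $c_e+D_Z\vdash T$.
\end{itemize}
\end{defn}

\begin{thm}\label{oracle}
For a c.e.~theory $T$ with $T\vdash\RR_0^\tau$, the following are equivalent:
\begin{enumerate}[a.]
\item $T$ is $\RP$-sourced over $\tau$.
\item $T$ is $Z$-certifiable over $\tau$, for every $Z\subseteq\omega$.
\item $T$ is $\emptyset'$-certifiable over $\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
``(a) to (b)''. This is the argument of \cite{KV} with one more kind of atom. From $e$ we compute a pure $\Delta_0$-formula $\eta_e(v)$, now also admitting atoms $\XX(y)$, such that $e\in Z'$ iff $(\N,Z)\models\exists v\,\eta_e(v)$. Let $c_e$ be the translation of
\[
\exists v\,\bigl(\cert(v)\wedge\eta_e(v)\wedge\forall x\leq v\;\PP(x)\bigr).
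\]
If $e\in Z'$, then $T+D_Z$ verifies $c_e$ at a standard witness.

Suppose $e\notin Z'$. Lemma~\ref{cert}(c) is proved by induction on formulas, and in models of $D_Z$ the new atoms form one more base case. So, in a model of $c_e+D_Z$, the witness $v$ is non-standard. By Lemma~\ref{cert}(b), the translation of $\RP$ holds in that model.

``(b) to (c)'' is trivial.

``(c) to (a)''. Let $K:=\emptyset'$, and let $T_s$ be the conjunction of the first $s$ axioms of $T$. We say that an $\mc L(\XX)$-sentence $\phi$ \emph{reaches} $s$ if, for some string $u$,
\[
T+D_u\vdash\phi\quad\text{and}\quad\phi+D_u\vdash T_s.
\]
This relation is c.e.

We claim that some $\phi$ reaches every $s$. Otherwise, let $s(\phi)$ be the least number that $\phi$ does not reach. This function is $K$-computable. So the set of $d$ with $c_d+D_K\vdash T_{s(c_d)}$ is $\W e^K$, for some $e$. If $e\notin K'$, then $c_e+D_K\vdash T$, and hence $e\in\W e^K$, which is absurd. So $e\in K'$. This gives both $T+D_K\vdash c_e$ and $c_e+D_K\vdash T_{s(c_e)}$. By compactness, $c_e$ reaches $s(c_e)$. This contradiction proves the claim.

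Fix such a $\phi$. Let $\mathsf{bit}(y,x)$ be a $\Delta_0$-formula saying that the $y$-th binary digit of $x$ is $1$. Let $\lambda(x)$ be the $\mc L$-formula saying that $\phi$ holds when $\XX$ is read as the set of $\tau$-numbers $y$ with $\mathsf{bit}(y,x)^\tau$.

Given $s$, take $u$ as in the definition of reaching, and take $n$ whose $i$-th digit is $u(i)$ for each $i$ below the length of $u$. In a model of $\RR_0^\tau$, the reading of $\XX$ given by $\num n$ satisfies $D_u$. Hence $T\vdash\lambda(\num n)$ and $\RR_0^\tau+\lambda(\num n)\vdash T_s$. It follows that $T$ is equivalent to $\RR_0^\tau+\{\lambda(\num n)\mid n\in E\}$, where $E$ is the c.e.~set of $n$ with $T\vdash\lambda(\num n)$.

Finally, choose a $\Delta_0$-formula $\varepsilon$ such that $\exists z\,\varepsilon(y,z)$ defines $E$. Let $\pi(x)$ be the formula $\forall y,z\leq x\,(\varepsilon(y,z)\to\lambda(y))$, with the arithmetic read through $\tau$. Then $T$ is equivalent to $\RP^{\tau,\pi}$.
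\end{proof}

In particular, a sequential c.e.~theory is restricted iff it is $\emptyset'$-certifiable over some interpretation of $\RR_0$.

\section{Vaught's Theorems Once More}\label{again}

\subsection{The Effective Forms}

Let $T_{\mathfrak p}$ be the set of theorems of $T$, let $\emptyset_{\mathfrak r}$ be the set of logically refutable sentences, and let $\coTh_T:=\{\phi\mid\phi\vdash T\}$. Properties (b) and (c) below are established for $\RP$-sourced theories in \cite[Theorems 7.8 and 7.4]{KV}. The implication from (c) to (b) is known from \cite[Theorem 5.5]{PEL}. We show that each of these properties characterizes the $\RO$-sourced theories.

\begin{thm}\label{vaught}
Let $T$ be a consistent c.e.~theory with $T\vdash\RR_0^\tau$. The following are equivalent, where $\Phi$, $\Psi$ and $\Theta$ range over partial computable functions.
\begin{enumerate}[a.]
\item $T$ is $\RO$-sourced over $\tau$.
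\item $T$ is strongly effectively $\coTh_T$-inseparable: for some $\Phi$, whenever $\W i\supseteq T_{\mathfrak p}$ and $\W j\supseteq\emptyset_{\mathfrak r}$ are disjoint, $\Phi(i,j)\in\coTh_T\setminus(\W i\cup\W j)$.
\item $T$ is $\coTh_T$-creative: for some $\Psi$, whenever $\W i$ is disjoint from $T_{\mathfrak p}$, $\Psi(i)\in\coTh_T\setminus(T_{\mathfrak p}\cup\W i)$.
\item The finite extension theorem holds effectively for $T$: for some $\Theta$, whenever $T+\W i$ is consistent, $\Theta(i)\in\coTh_T$ and $\W i+\Theta(i)$ is consistent.
\end{enumerate}
\end{thm}

\begin{proof}
``(a) to (b)''. We adapt the second proof of Vaught's inseparability theorem in \cite[Section 7]{KV}. Let $c$ be given by Theorem~\ref{main}, and put
\[
\phi_{k,l}:=c(\sigma_k)\wedge\bigl(\exists v\,(\cert(v)\wedge\delta_k(v)\wedge\forall x\leq v\,\neg\,\delta_l(x))\bigr)^\tau.
\]
If $\sigma_k$ is true and $\sigma_l$ is false, then $T\vdash\phi_{k,l}$. If $\sigma_k$ is false and $\sigma_l$ is true, then $\phi_{k,l}$ is inconsistent. Indeed, $v$ must be non-standard, so $\RR_0$ holds, $\num{w_l}\leq v$, and $\delta_l(\num{w_l})$ holds.

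Given $i$ and $j$, compute $k$ and $l$ such that $\sigma_k$ is true iff $\phi_{k,l}\in\W j$, and $\sigma_l$ is true iff $\phi_{k,l}\in\W i$. Let $\W i$ and $\W j$ be as in (b). If $\phi_{k,l}$ were in one of them, the previous paragraph would put it in the other as well. So it is in neither. Then $\sigma_k$ is false, and $\phi_{k,l}\vdash T$.

``(b) to (c)''. Apply $\Phi$ to indices of $T_{\mathfrak p}$ and $\W i\cup\emptyset_{\mathfrak r}$.

``(c) to (d)''. Apply $\Psi$ to an index of the set of sentences refutable in $\W i$.

``(d) to (a)''. We use the Recursion Theorem in the manner of Pour-El \cite{Pou} and of \cite[Proposition 7.3]{KV}. From $\sigma$, compute $i$ such that $\W i=\{\neg\,\Theta(i)\}$ if $\sigma$ is true and $\Theta(i)$ converges to a sentence, and $\W i=\emptyset$ otherwise. Whenever $\W i=\emptyset$, condition (d) applies to $i$. So $\Theta(i)$ always converges to a sentence, and $\Theta(i)\vdash T$ if $\sigma$ is false.

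If $\sigma$ is true, then $\W i+\Theta(i)$ is inconsistent. By (d), so is $T+\W i$, which means that $T\vdash\Theta(i)$. Thus $\sigma\mapsto\Theta(i)$ satisfies (C2) and (C3). Now apply Remark~\ref{free} and Theorem~\ref{main}.
\end{proof}

Effectiveness cannot be dropped from (d).

\begin{ex}\label{noneff}
Add a constant $\mathsf a$ to $\LA$, and enumerate the sentences of the new signature as $\phi_0,\phi_1,\dots$. Put
\[
\theta_k:=\BB\wedge\phi_k[\mathsf a:=\num k],\qquad\psi_k:=\theta_k\to\Con(\theta_k),
\]
and let $T:=\BB+\{\mathsf a=\num k\to\psi_k\mid k\in\omega\}$. This theory holds in $\N$ for every value of $\mathsf a$.

Let $U$ be a c.e.~theory consistent with $T$. If $U+T+(\mathsf a=\num k)$ is consistent for some $k$, then $\BB\wedge\mathsf a=\num k\wedge\psi_k$ implies $T$ and is consistent with $U$. Otherwise, $U$ is consistent with $V:=\BB+\{\mathsf a\neq\num k\mid k\in\omega\}$. The theory $V$ is $\RP$-sourced and implies $T$, so Theorem~\ref{vaught}, applied to $V$, provides the required sentence. Thus the finite extension theorem holds for $T$.

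Suppose that $c$ satisfies (C2) and (C3) for $T$. Take $\sigma$ that is true iff $c(\sigma)\vdash\mathsf a=\num k\to\psi_k$, where $k$ is the index with $c(\sigma)=\phi_k$. By (C3), $\sigma$ is true. So $T\vdash\phi_k$, and $\theta_k$ is true in $\N$. Substituting $\num k$ for $\mathsf a$, we find $\theta_k\vdash\psi_k$. Hence $\theta_k\vdash\Con(\theta_k)$, which is impossible. So $T$ is not certifiable.
\end{ex}

\subsection{Completions}

A \emph{completion} of $T$ is a complete, consistent, deductively closed extension in the same signature. We call it \emph{exceptional} if it contains no sentence that implies $T$. These are the complete theories at which the finite extension theorem fails.

A set is \emph{PA over $\emptyset'$} if it computes a separating set for every pair of disjoint $\Sigma_2$-sets. Equivalently, it computes a member of every non-empty class that is $\Pi^0_1$ in $\emptyset'$. No set computable in $\emptyset'$ is PA over $\emptyset'$. These are standard relativizations of facts in \cite{JS}.

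\begin{thm}\label{degrees}\leavevmode
\begin{enumerate}[a.]
\item Every exceptional completion of a certifiable theory computes $\emptyset'$.
\item Every exceptional completion of an $\RP$-sourced theory is PA over $\emptyset'$.
\item Some certifiable extension of $\IS$ has an exceptional completion computable in $\emptyset'$.
\item Every set that is PA over $\emptyset'$ computes an exceptional completion of $\RR_0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Ad a:} By (C2) and (C3), an exceptional completion contains $c(\sigma)$ iff $\sigma$ is true.

\medskip
\emph{Ad b:} Let $U$ be an exceptional completion of $\RP^{\tau,\pi}$, let $\mc M\models U$, and let $\mc N:=\mc M^{\tau,\pi}$. Put $I(v):=\cert(v)\wedge\forall x\leq v\,\PP(x)$. All numerals satisfy $I$ in $\mc N$. For a pure $\Delta_0$-formula $\alpha(z,x,y)$, let $\alpha^I(z,x)$ be $\forall y\,(I(y)\to\alpha(z,x,y))$. We claim that
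\[
\mc N\models\alpha^I(\num n,\num m)\quad\text{iff}\quad\N\models\forall y\,\alpha(\num n,\num m,y).
\]
The direction from left to right is clear. Suppose that the right side holds and the left side fails. A counterexample in $\mc N$ must be non-standard, so $\mc N$ satisfies
\[
\phi:=\exists y\,\Bigl(I(y)\wedge\bigwedge_{i\leq n+m}y\neq\num i\wedge\neg\,\alpha(\num n,\num m,y)\Bigr).
\]
In any structure, a witness of $\phi$ is non-standard, by Lemma~\ref{cert}(c). So $\phi\vdash\RP$, by Lemma~\ref{cert}(b). Since $\phi^{\tau,\pi}\in U$, this contradicts the choice of $U$ and proves the claim.

Let $A$ and $B$ be disjoint $\Sigma_2$-sets, defined by $\exists x\,\forall y\,\alpha(z,x,y)$ and $\exists x\,\forall y\,\beta(z,x,y)$ with $\alpha$ and $\beta$ pure $\Delta_0$. Put
\[
\chi_n:=\exists x\,\bigl(I(x)\wedge\alpha^I(\num n,x)\wedge\forall x'\leq x\,\neg\,\beta^I(\num n,x')\bigr).
\]
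If $n\in A$, the claim shows that $\chi_n$ holds in $\mc N$ with a standard witness. Suppose $n\in B$. Then $\beta^I(\num n,\num m)$ holds for some $m$. A standard $x$ cannot witness $\chi_n$, because $n\notin A$. A non-standard $x$ in $I$ cannot either, because $\num m\leq x$. So $\{n\mid\chi_n^{\tau,\pi}\in U\}$ separates $A$ from $B$.

\medskip
\emph{Ad c:} Enumerate the $\LA$-sentences as $\phi_0,\phi_1,\dots$. We define sentences $\theta_k$ by recursion. A \emph{$k$-pattern} is a conjunction $\bigwedge_{j<k}(\pm\phi_j\wedge\pm\theta_j)$, where each sign chooses between a sentence and its negation. Let $\rho_\gamma$ be the Rosser sentence of $\BB+\gamma$, and put
\[
\theta_k:=\bigvee\{\gamma\wedge\rho_\gamma\mid\gamma\text{ is a $k$-pattern}\}.
\]
The sequence $(\theta_k)$ is computable. Distinct $k$-patterns are incompatible. So $\theta_k$ is independent of $\BB+\gamma$, for every $k$-pattern $\gamma$ consistent with $\BB$.

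Let $T$ be the $\RO$-sourced theory given by the identity translation and
\[
\pi_k(x):=\BB\wedge\bigl((\exists y\leq x\;\delta_k(y))\to\theta_k\bigr).
\]
Using $\emptyset'$, we build $k$-patterns $\gamma_k$ consistent with $\BB$, each extending the previous one. At step $k$, we add $\theta_k$ if $\sigma_k$ is true, and $\neg\,\theta_k$ otherwise. We then add whichever of $\phi_k$ and $\neg\,\phi_k$ comes first and preserves consistency. The deductive closure $U$ of $\BB+\{\gamma_k\mid k\in\omega\}$ is complete, consistent and computable in $\emptyset'$. It contains every $\pi_k(\num n)$, so it extends $T$.

Let $\phi\in U$. Choose $k$ so that $\sigma_k$ is true and $\BB+\gamma_k\vdash\phi$, and take a model $\mc M$ of $\BB+\gamma_k+\neg\,\theta_k$. No $j<k$ is spurious in $\mc M$. Indeed, for such a $j$ the sentence $\sigma_j$ would be false, so $\gamma_k\vdash\neg\,\theta_j$, whereas $\CC_j(v)$ implies $\theta_j$. Also, $\pi_k(\num n)$ fails in $\mc M$ for all $n\geq w_k$. By Lemma~\ref{spur}(b), $\Ax_k(\num n)$ fails for large $n$. So $\mc M\models\phi$ and $\mc M\not\models T$. Hence $U$ is exceptional.

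\medskip
\emph{Ad d:} Let $\mc N_m$ be the structure on $\{0,\dots,m\}$ with the usual order and with all operations truncated at $m$. Let $F$ be the $\Pi_1$-set of sentences true in every $\mc N_m$. Each axiom of $\RR_0$ holds in $\mc N_m$ for all large $m$. So the completions of $\RR_0+F$ form a non-empty class that is $\Pi^0_1$ in $\emptyset'$. A sentence in such a completion holds in some $\mc N_m$, since its negation is not in $F$. As $\RR_0$ has no finite model, that sentence does not imply $\RR_0$.
\end{proof}

A \emph{Boolean map} is a computable map from the sentences of one signature to those of another that preserves logical validity and commutes with the propositional connectives up to logical equivalence. It need not come from a translation.

\begin{cor}\label{boolean}
Some certifiable extension of $\IS$ is not deductively equivalent to the image of any $\RP$-sourced theory under a Boolean map.
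\end{cor}

\begin{proof}
Take $T$ and $U$ from the proof of Theorem~\ref{degrees}(c). Suppose that $T$ is equivalent to $h[S]$, where $h$ is a Boolean map and $S$ is $\RP$-sourced. Then $h^{-1}[U]$ is a completion of $S$ computable in $\emptyset'$. It is exceptional, because $\phi\vdash S$ implies $h(\phi)\vdash T$. This contradicts Theorem~\ref{degrees}(b).
\end{proof}

\section{Conclusions}

Each of the two sources describes the exact range of one theorem.
\begin{itemize}
\item \emph{The source $\RO$} describes the range of Certified Extension (Theorem~\ref{main}), and of the effective forms of Vaught's theorems (Theorem~\ref{vaught}). No source of finite signature does so (Theorem~\ref{nofinite}).
\item \emph{The source $\RP$} describes the range of Certified Extension relative to oracles (Theorem~\ref{oracle}).
\end{itemize}
The non-effective finite extension theorem has a strictly larger range (Example~\ref{noneff}). We do not give a normal form for that range.

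\end{document}
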